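\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\sneg}{{\sim}}
\newcommand{\fals}{\mathrel{\reflectbox{$\models$}}}
\newcommand{\X}{\mathcal{X}_5}
\newcommand{\N}{\mathcal{N}_5}

\title{Answer Sets and Equilibrium Models with Explicit Negation:\\
A Proof by One Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answer sets can be defined either through a reduct or as equilibrium models.
Aguado, Cabalar, Fandinno, Pearce, P\'erez and Vidal showed that the two
definitions agree on programs in which explicit negation is freely nested.
In this paper we give a shorter proof of their theorem, starting from the
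definitions. We record the four relevant evaluations of an expression as a
word of four bits, and observe that only three words ever occur. Since these
words form a chain, the observation takes one short induction, and the theorem
follows at once. No preliminary results on persistence, total models or normal
forms are needed.
\end{abstract}

\section{Introduction}

The answer set semantics of \citet{GL91} has two negations: $\neg p$ says that
$p$ has not been established, whereas $\sneg p$ says that $p$ has been refuted.
\citet{LTT99} extended this semantics to \emph{nested expressions}, keeping
$\sneg$ next to atoms. Both definitions rely on a syntactic transformation,
the \emph{reduct}. \emph{Equilibrium Logic} \citep{Pea97} instead selects
certain models of the logic of Here-and-There (HT), and it yields the same
answer sets for nested programs \citep{LPV01}.

The agreement is more delicate when $\sneg$ may govern any expression.
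For example, the reduct gives the rule
\begin{equation}\label{f:example}
\sneg\neg p \to p
\end{equation}
the answer set $\{p\}$, which is lost in Equilibrium Logic if $\sneg$ is the
strong negation of \citet{Nel49}. With this example as motivation,
\citet{Agu19} introduced a variant $\X$ of HT with \emph{explicit negation}.
Their main result, Theorem~3 in that paper, states that the equilibrium models
obtained from $\X$ are exactly the answer sets, however the negations are
nested. They reach it through seven auxiliary statements, which compare
different evaluations of an expression two at a time.

In this paper, we prove the same theorem by making all the evaluations at once.
Their joint outcome always lies in a chain with three elements. Conjunction,
disjunction and explicit negation merely select an element that is already
there, and default negation returns an end of the chain. This is the only
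lemma we need.

Sections~\ref{sec:nested} and~\ref{sec:eq} recall the two semantics, as defined
by \citet{Agu19}. Section~\ref{sec:proof} contains the whole proof.
We compare it with earlier arguments in Section~\ref{sec:related} and close
with some remarks in Section~\ref{sec:conc}.

\section{Nested expressions and answer sets}\label{sec:nested}

\emph{Nested expressions} are built from atoms, $\top$ and $\bot$ by means of
$\wedge$, $\vee$, $\neg$ and $\sneg$. A \emph{program} is a possibly infinite
set of \emph{rules} $F\to G$, with $F$ and $G$ nested expressions.
An \emph{interpretation} is a set of literals $p$ or $\sneg p$ in which no atom
appears in both forms.

Satisfaction ($\models$) and falsification ($\fals$) are defined together.
An interpretation $I$ satisfies $\top$ but not $\bot$, falsifies $\bot$ but not
$\top$, and obeys the clauses
\begin{equation}\label{f:common}
\begin{array}{l@{\ \text{ iff }\ }l@{\qquad}l@{\ \text{ iff }\ }l}
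I\models F\wedge G & I\models F \text{ and } I\models G, &
I\fals F\wedge G & I\fals F \text{ or } I\fals G,\\
I\models F\vee G & I\models F \text{ or } I\models G, &
I\fals F\vee G & I\fals F \text{ and } I\fals G,\\
I\models \sneg F & I\fals F, &
I\fals \sneg F & I\models F.
\end{array}
\end{equation}
For atoms and default negation, the clauses are
\begin{equation}\label{f:single}
\begin{array}{l@{\ \text{ iff }\ }l@{\qquad}l@{\ \text{ iff }\ }l}
I\models p & p\in I, & I\fals p & \sneg p\in I,\\
I\models \neg F & I\not\models F, & I\fals \neg F & I\models F.
\end{array}
\end{equation}
We call $I$ a \emph{model} of a program when $I\models F$ implies $I\models G$
for each of its rules $F\to G$.

\begin{definition}[Reduct and answer set]\label{def:reduct}
Let $T$ be an interpretation. The \emph{reduct} $F\mapsto F^T$ fixes atoms and
constants, commutes with $\wedge$, $\vee$ and $\sneg$, and has
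$(\neg F)^T=\bot$ if $T\models F$ and $(\neg F)^T=\top$ otherwise.
For a program $\Pi$, put $\Pi^T=\{F^T\to G^T \mid (F\to G)\in\Pi\}$.
Then $T$ is an \emph{answer set} of $\Pi$ when $T$ is a model of $\Pi^T$ and no
proper subset of $T$ is.\qed
\end{definition}

\section{Equilibrium models with explicit negation}\label{sec:eq}

\emph{Formulas} are built from atoms and $\bot$ by means of $\wedge$, $\vee$,
$\to$ and $\sneg$. Reading $\neg\varphi$ as $\varphi\to\bot$ and $\top$ as
$\neg\bot$ makes every nested expression and every rule a formula.

The logic $\X$ evaluates formulas at pairs $\tuple{H,T}$ of interpretations
with $H\subseteq T$. A pair $I=\tuple{H,T}$ treats the constants as above and
also obeys~\eqref{f:common}. It satisfies an atom $p$ when $p\in H$, and
falsifies it when $\sneg p\in H$. For implication,
\begin{align}
\tuple{H,T}\models\varphi\to\psi &\ \text{ iff }\
 \text{for each $W\in\{H,T\}$, }
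 \tuple{W,T}\models\varphi \text{ implies } \tuple{W,T}\models\psi,
 \label{f:imp}\\
\tuple{H,T}\fals\varphi\to\psi &\ \text{ iff }\
 \tuple{T,T}\models\varphi \text{ and } \tuple{H,T}\fals\psi.
 \label{f:impfals}
\end{align}
For $\psi=\bot$, these two clauses read
\begin{equation}\label{f:neg}
\begin{aligned}
\tuple{H,T}\models\neg\varphi &\ \text{ iff }\
 \tuple{H,T}\not\models\varphi \text{ and } \tuple{T,T}\not\models\varphi,\\
\tuple{H,T}\fals\neg\varphi &\ \text{ iff }\ \tuple{T,T}\models\varphi.
\end{aligned}
\end{equation}
A pair satisfies a set of formulas when it satisfies all of its members.

\begin{definition}[Equilibrium model]\label{def:eq}
The pair $\tuple{T,T}$ is an \emph{equilibrium model} of a set of formulas
$\Gamma$ when $\tuple{T,T}\models\Gamma$ and $\tuple{H,T}\not\models\Gamma$ for
every proper subset $H$ of $T$.\qed
\end{definition}

\section{Joint evaluation and the correspondence theorem}\label{sec:proof}

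Fix interpretations $H\subseteq T$. For a nested expression $F$, let $s(F)$ be
the word of four bits that lists the truth values of
\[
\tuple{H,T}\models F,\qquad H\models F^T,\qquad
\tuple{T,T}\models F,\qquad T\models F,
\]
in this order. Define $f(F)$ in the same way, with $\fals$ in place of
$\models$.

\begin{lemma}\label{lem:chain}
For every nested expression $F$, the words $s(F)$ and $f(F)$ belong to
\[
C=\{0000,\ 0011,\ 1111\}.
\]
\end{lemma}

\begin{proof}
We use structural induction. The words of a constant are $0000$ and $1111$.
For an atom, $s(p)$ is $1111$, $0011$ or $0000$ according as $p$ lies in $H$,
in $T\setminus H$ or outside $T$. The same holds for $f(p)$ and the literal
$\sneg p$.

The reduct commutes with $\wedge$, $\vee$ and $\sneg$, so all four positions
obey~\eqref{f:common}. Hence $\sneg$ swaps $s$ and $f$, and each word of
$F\wedge G$ or $F\vee G$ is the bitwise minimum or maximum of a word of $F$ and
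a word of $G$. As $C$ is a chain in the bitwise order, the result is one of
those two words.

For $\neg F$ we apply~\eqref{f:single} and~\eqref{f:neg}. If $s(F)=0000$, then
$(\neg F)^T=\top$, and we get $s(\neg F)=1111$ and $f(\neg F)=0000$.
Otherwise $s(F)$ ends in $11$, that is, $\tuple{T,T}\models F$ and
$T\models F$. Then $(\neg F)^T=\bot$, and we get $s(\neg F)=0000$ and
$f(\neg F)=1111$.
\end{proof}

\begin{theorem}[{\citealp[Theorem~3]{Agu19}}]\label{th:main}
The answer sets of any program $\Pi$ are exactly the interpretations $T$ for
which $\tuple{T,T}$ is an equilibrium model of $\Pi$.
\end{theorem}

\begin{proof}
The first two bits of a word in $C$ are equal. So, for every $W\subseteq T$ and
every nested expression $F$, we have $\tuple{W,T}\models F$ iff $W\models F^T$.
Substituting this into~\eqref{f:imp} for each rule of $\Pi$ gives, for all
$H\subseteq T$,
\begin{equation}\label{f:models}
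\tuple{H,T}\models\Pi \quad\text{iff}\quad
\text{$H$ and $T$ are both models of $\Pi^T$.}
\end{equation}
Thus Definition~\ref{def:eq} asks precisely that $T$ be a model of $\Pi^T$ and
that no proper subset of $T$ be one. This is Definition~\ref{def:reduct}.
\end{proof}

\begin{example}\label{ex:rule}
Consider rule~\eqref{f:example} with $H=\emptyset$ and $T=\{p\}$. Its head has
$s(p)=0011$, so its body has $s(\sneg\neg p)=f(\neg p)=1111$. The first bits
show that $\tuple{\emptyset,T}$ violates the rule, and the second bits show
that $\emptyset$ violates its reduct. Since the head holds in $\tuple{T,T}$ and
in $T$, both semantics select $\{p\}$.\qed
\end{example}

We end the section with a supplement, on which Theorem~\ref{th:main} does not
depend. \citet{Agu19} also define a reduct for arbitrary formulas, in the style
of \citet{Fer08}, and the same three words account for it. Let single
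interpretations evaluate $\alpha\to\beta$ as $\neg\alpha\vee\beta$.
Put $\varphi^T_+=\bot$ if $T$ does not satisfy $\varphi$, and
$\varphi^T_-=\top$ if $T$ does not falsify $\varphi$. In the remaining cases
use the following table, where $\otimes$ is $\wedge$ or
$\vee$.\footnote{The original definition lists $\neg\alpha$ separately.
Treating it as $\alpha\to\bot$ only adds a redundant disjunct $\bot$.}
\[
\begin{array}{c|ccccc}
\varphi & p & \bot & \alpha\otimes\beta & \sneg\alpha & \alpha\to\beta\\
\hline
\varphi^T_+ & p & \bot & \alpha^T_+\otimes\beta^T_+ & \sneg(\alpha^T_-) &
 \neg(\alpha^T_+)\vee\beta^T_+\\
\varphi^T_- & p & \bot & \alpha^T_-\otimes\beta^T_- & \sneg(\alpha^T_+) &
 \beta^T_-
\end{array}
\]

\begin{theorem}[{\citealp[Theorem~4]{Agu19}}]\label{th:formulas}
Let $\varphi$ be a formula and let $H\subseteq T$ be interpretations. Then
$\tuple{H,T}\models\varphi$ iff $H\models\varphi^T_+$, and
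$\tuple{H,T}\fals\varphi$ iff $H\fals\varphi^T_-$.
\end{theorem}

\begin{proof}
Let the second bits of $s(\varphi)$ and $f(\varphi)$ now record
$H\models\varphi^T_+$ and $H\fals\varphi^T_-$. It suffices to show, by
induction, that both words lie in $C$. The two clauses before the table reset
the second bit to $0$ when the fourth is $0$. This changes no word of $C$, so
the cases $p$, $\bot$, $\wedge$, $\vee$ and $\sneg$ are as in
Lemma~\ref{lem:chain}. For implication, write $s(\alpha)=aacc$ and
$s(\beta)=bbdd$. Then $s(\alpha\to\beta)$ is $0000$ if $c>d$. If $c\le d$, it
is $1111$ when $a\le b$ and $0011$ when $a>b$. Finally, $f(\alpha\to\beta)$ is
$0000$ if $c=0$ and $f(\beta)$ if $c=1$.
\end{proof}

\section{Related work}\label{sec:related}

The closest argument, and the only earlier one we know of for
Theorem~\ref{th:main} with unrestricted nesting, is that of \citet{Agu19}.
In our notation, their Lemma~1 (total models) equates the third and fourth
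bits, and their Theorem~2 (persistence) bounds the first bit by the third.
Their Proposition~2 then simplifies~\eqref{f:neg}, and their Lemma~2 (the
reduct lemma) equates the first two bits. Their Proposition~1 compares $F$ with
$F^T$ at $T$, and their Corollary~1 and Proposition~3 pass to programs.
The arXiv text gives these statements without proofs. Proving them one after
another takes three inductions, for total models, persistence and the reduct
lemma, even if Proposition~1 is deduced afterwards. Each induction treats both
satisfaction and falsification.

Lemma~\ref{lem:chain} replaces this sequence with one induction, which is no
harder than the last of the three. The reason is that the comparisons between
bits, taken together, describe a chain. None of them then has to be checked for
$\wedge$, $\vee$ or $\sneg$, because these connectives produce no new word.
For $\neg$, the induction hypothesis itself supplies the facts that previously
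had to be proved in advance.

Moreover, the lemma asks for nothing beyond what the reduct lemma already
entails. If $s(F)=abcd$ is an arbitrary word, the definitions give
$f(\neg F)=cdcd$, and the first two bits of $s(\neg F)$ are $(1-a)(1-c)$ and
$1-d$. So the first two bits agree in each of $s(F)$, $f(\neg F)$ and
$s(\neg F)$ exactly when $a=b\le c=d$, that is, when $s(F)\in C$.

For programs without nested $\sneg$, the theorem is due to \citet{LPV01},
extending \citet{Pea97}. The final step through~\eqref{f:models} is standard
from that work, and is closely related to the SE-models of \citet{Tur03}.
One could reduce to this case by moving $\sneg$ inwards, but that requires
showing that the rewriting respects both semantics, in addition to proving the
restricted theorem. Theorem~\ref{th:formulas} without $\sneg$ is Proposition~3
of \citet{Fer08}. The recent formalisation by \citet{Hig26} includes Pearce's
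characterisation, but does not report on nested explicit negation.

The ingredients of our proof are also familiar. The chain $C$ is a copy of the
three truth values of \citet{God32} for HT. Reading persistence off those
values is done, for instance, by \citet[Theorem~1 and its corollary]{Agu15},
and the five-valued semantics of \citet[Theorem~5]{Agu19} similarly encodes our
first and third positions. Representing $\sneg$ as a swap of two values is the
usual twist construction, found in \citet{Vak77}. What we add is to place the
reduct and the evaluation at $T$ in the same word, so that closure of the chain
is itself the correspondence.

Finally, the words show where the logic $\N$, which is HT with Nelson's
negation, departs from the reduct. That logic has $\tuple{H,T}\models\varphi$
in place of $\tuple{T,T}\models\varphi$ in~\eqref{f:impfals}. In
Example~\ref{ex:rule}, this gives $f(\neg p)=0111$, a word outside $C$.
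The pair $\tuple{\emptyset,\{p\}}$ then satisfies~\eqref{f:example}, and the
answer set $\{p\}$ is lost.

\section{Conclusions}\label{sec:conc}

We have derived the correspondence between answer sets and equilibrium models
with explicit negation from the closure of three words under the connectives.
The proof uses the inclusion $H\subseteq T$, but never the consistency of $H$
or $T$. Theorem~\ref{th:main} therefore remains true if both semantics are
allowed to range over arbitrary sets of literals. It would be natural to try
the same joint evaluation on temporal extensions of Equilibrium Logic, with one
pair of words for each time point.

\end{document}
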